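\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}

\begin{document}

\title[Degenerate Gauss mappings of constant rank]
{Submanifolds of spheres with degenerate Gauss mappings of constant rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact submanifolds of the sphere, of any dimension and
codimension, whose Gauss mapping has constant positive rank.
We prove that the degeneracy of the Gauss mapping is at most $8$.
This bound is sharp.
More precisely, there is a compact submanifold fibered by great
$\nu$-spheres along which the Gauss mapping is constant
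if and only if $\nu=1,2,3,4,7$ or $8$.
\end{abstract}

\maketitle

\section{Introduction}

If the Gauss mapping of a compact submanifold of the sphere has constant
rank, then its kernel is tangent to a foliation by great spheres.
The dimension $\nu$ of these spheres is the degeneracy of the Gauss
mapping, or the index of relative nullity.
A basic question is how large $\nu$ can be when the submanifold is not
totally geodesic.
Ferus \cite{Ferus} bounded $\nu$ by the number of independent vector
fields on a certain sphere. His bound allows arbitrarily large values of
$\nu$ as the dimension grows, and Ishikawa, Kimura and Miyaoka \cite{IKM}
asked whether it is attained.
Ikawa, Sakai and Tasaki \cite{IST} classified the tangentially degenerate
orbits of $s$-representations and found infinitely many which attain it.
The dimensions of these orbits are unbounded, but the only degeneracies in
their table are $1,2,3,4$ and $8$.

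In this paper we shall show that this boundedness has nothing to do with
homogeneity. For every compact submanifold whose Gauss mapping has constant
positive rank we prove that $\nu\le8$ and $\nu\ne5,6$, with no assumption
on the codimension.
In fact we determine the possible dimensions of the fibers in all
fibrations by great spheres along which the Gauss mapping is constant.
They are $1,2,3,4,7$ and $8$.
For a totally geodesic submanifold this is the classical question about
fibrations of a sphere by great spheres, whose answer is $1,3,7$.
Our example for the value $7$ is of this kind, and we do not decide whether
$7$ is the degeneracy of a Gauss mapping of constant positive rank.

The proof has three steps.
When $\nu\ge2$, the locus along which a hyperplane is tangent to the
submanifold turns out to be a smooth fibration of the same kind.
By induction we may therefore assume that the projectively dual variety is
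also an immersed submanifold, fibered over the same base.
Next we establish a duality between the cohomology groups of these two
submanifolds.
Finally we compare the duality with the antipodal mappings.
If the two fiber dimensions differ, this leads to the Hopf invariant one
problem. If they agree, we use $K$-theory.

Several ideas come from other settings.
The first step is analogous to Ozawa's theorem on taut submanifolds
\cite{Ozawa}.
The second is a real counterpart of the Lefschetz theory of complex
varieties with small duals (see \cite{Ein,BJ}), and uses the Radon transform
of sheaves \cite{Brylinski,KS}.
In the third we use the connectedness method of Frankel \cite{Frankel}
(see also \cite{FMR}), and Adams operations on projective spaces
as in \cite{Adams2}.

\section{Gauss mappings and the Ferus number}

All manifolds and mappings are smooth, and $M$ denotes a compact connected
manifold of dimension $l$ without boundary.
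For an immersion $f:M\to S^n$, the Gauss mapping is
$$
\gamma:M\longrightarrow G_{l+1}(\R^{n+1}),\qquad
\gamma(p)=\R f(p)\oplus df(T_pM).
$$
Let $r$ be the maximum of its rank. We call $l-r$ the {\it degeneracy},
and $f$ is {\it tangentially degenerate} if this is positive.
The kernel of $d\gamma$ is the kernel of the second fundamental form.
Thus $\gamma$ has constant rank exactly when the index of relative nullity
is constant. This is the case for every orbit of an orthogonal
representation.

Let $A(k)$ be the largest number of pointwise independent vector fields on
$S^{k-1}$, and let $F(l)=\min\{k\mid A(k)+k\ge l\}$ be the Ferus number.

\begin{thm}[\cite{Ferus}]
If $r>0$, then $r\ge F(l)$.
\end{thm}

See \cite{CFGMS} for a recent account.
Note that $l-F(l)$ is an unbounded function of $l$.

\begin{problem}[\cite{IKM}]\label{problem}
For which $l$ is there a tangentially degenerate immersion with $r=F(l)$?
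Classify such immersions.
\end{problem}

In the homogeneous case the following results are known.

\begin{thm}[\cite{Ishikawa}]
Up to projective equivalence, the hyperplanes and the Cartan hypersurfaces
are the only compact homogeneous tangentially degenerate hypersurfaces
of $\R P^n$.
\end{thm}

\begin{thm}[\cite{IST}]\label{thm:IST}
For an irreducible symmetric pair of rank at least $2$, the tangentially
degenerate orbits of the $s$-representation are, up to scale, those of the
long restricted roots and those of the short roots in type $G_2$.
The degeneracy is the multiplicity of the root.
\end{thm}

\section{Developable fibrations}

Let $B$ be a compact connected manifold of dimension $r>0$ without
boundary, and let
$$
B\times\R^{n+1}=V\oplus W\oplus N
$$
be an orthogonal decomposition into subbundles, where $V$ has rank $\nu+1$
and $W$ has rank $r$.
For local sections $v$ of $V$ and $\xi$ of $N$, and for $X\in T_bB$, we set
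$$
D_vX=(dv(X))^W,\qquad A_\xi X=-(d\xi(X))^W.
$$
These $W$-components depend only on $v(b)$, $\xi(b)$ and $X$.
We call $(B,V)$ a {\it developable fibration} of fiber dimension $\nu$ if
\begin{enumerate}
\item[(a)] $dv(X)\in V\oplus W$ for all $v$ and $X$,
\item[(b)] $D_v:T_bB\to W_b$ is bijective for every nonzero $v\in V_b$.
\end{enumerate}
Let $\pi:M=S(V)\to B$ be the unit sphere bundle.
The two conditions say that $f:M\to S^n$, $f(b,v)=v$, is an immersion with
Gauss mapping $\gamma(b,v)=V_b\oplus W_b$.

\begin{lem}\label{lem:fibration}
An immersion whose Gauss mapping has constant rank $r>0$ and degeneracy
$\nu\ge2$ comes from a developable fibration of fiber dimension $\nu$.
\end{lem}

\begin{proof}
The leaves of $\ker d\gamma$ are complete and totally geodesic in $S^n$
(see \cite{CFGMS}). Each of them covers a great $\nu$-sphere, hence is
mapped diffeomorphically onto it. By Reeb stability the leaves are the
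fibers of a fiber bundle $M\to B$. Let $V_b$ be the span of the image of
the leaf over $b$. Since $\gamma$ is constant on the leaves,
(a) and (b) hold.
\end{proof}

Condition (a) is equivalent to $\langle d\xi,v\rangle=0$.
Hence, in local coordinates,
$$
Q_{v,\xi}(X,Y):=\langle A_\xi X,D_vY\rangle
=\langle\xi,\partial_X\partial_Yv\rangle .
$$
Thus $Q_{v,\xi}$ is symmetric, and its pullback to $M$ is the second
fundamental form of $f$ at $(b,v)$ in the direction $\xi$.
Its kernel is $\ker A_\xi$ for every $v\neq0$, and
$Q_{-v,\xi}=-Q_{v,\xi}$. So, when $\nu\ge1$, it has equally many positive
and negative eigenvalues, as observed in \cite{DG}.

Unless otherwise stated, cohomology has coefficients in $\F_2$.
We write $b_j$ for the Betti numbers and $b_*$ for their sum.
Let $\tau$ be the antipodal mapping of $M$, and let
$\bar\pi:\bar M=M/\tau\to B$ be the projective bundle of $V$.
Let $L$ be its tautological line bundle and $x=w_1(L)$.
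By the Leray--Hirsch theorem, $H^*(\bar M)$ is free over $H^*(B)$ with
basis $1,x,\dots,x^\nu$, and
\begin{equation}\label{eq:LH}
w_{\nu+1}(V\otimes L)=0,\qquad
\langle x^{r+\nu},[\bar M]\rangle=\langle w(V)^{-1},[B]\rangle .
\end{equation}

The next standard fact follows by $C^2$-approximation by Morse functions.

\begin{lem}\label{lem:Morse}
Let $c$ be a regular value of a function $g$ on a closed manifold $Y$.
\begin{enumerate}
\item If the Hessian has at least $d$ negative eigenvalues at each critical
point in $\{g>c\}$, then up to homotopy $Y$ is obtained from $\{g\le c\}$ by
attaching cells of dimension at least $d$.
\item If it has at least $d$ positive eigenvalues at each critical point in
$\{g<c\}$, then $\{g\le c\}$ has the homotopy type of a complex of dimension
at most $\dim Y-d$.
\end{enumerate}
\end{lem}

\section{Fiber dimensions of developable fibrations}

\subsection{Reduction to dual pairs}

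Our main result is the following.

\begin{thm}\label{thm:main}
A developable fibration of fiber dimension $\nu\ge1$ exists if and only if
$$
\nu\in\{1,2,3,4,7,8\}.
$$
In particular, let $f:M^l\to S^n$ be an immersion of a compact connected
manifold whose Gauss mapping has constant rank $r>0$.
Then $l-r\le8$ and $l-r\ne5,6$.
\end{thm}

We begin with an algebraic lemma.

\begin{lem}\label{lem:cubic}
Let $E$ and $E'$ be Euclidean spaces. Let
$v\mapsto D_v\in\mathrm{Hom}(E,E')$ be a linear mapping on a real vector
space of dimension at least $3$, with $D_v$ bijective for $v\ne0$.
Let $G:E\times E\to E'$ be symmetric and bilinear.
If $\langle G(X_1,X_2),D_vX_3\rangle$ is symmetric in $X_2,X_3$ for all $v$,
then $G=0$.
\end{lem}

\begin{proof}
Fix $v_0\neq0$, and put $J_v=D_{v_0}^{-1}D_v$ and
$C(X_1,X_2,X_3)=\langle G(X_1,X_2),D_{v_0}X_3\rangle$.
Both $C$ and $C(\cdot,\cdot,J_v\,\cdot)$ are totally symmetric, so $J_v$ can
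be moved from any argument of $C$ to any other.
For two such operators $J,J'$ we get
$$
C(JJ'X_1,X_2,X_3)=C(X_1,JX_2,J'X_3)=C(J'JX_1,X_2,X_3).
$$
Hence the $J_v$ preserve $E_0=\{X\mid C(X,\cdot,\cdot)=0\}$ and commute on
$E/E_0$. If $E/E_0\ne0$, they have a common complex eigenvector there.
Its eigenvalue is a real linear function of $v$ with values in $\mathbf C$,
so it vanishes for some $v\ne0$. This is impossible because $J_v$ is
invertible. Thus $C=0$.
\end{proof}

\begin{pro}\label{pro:contact}
Let $(B,V)$ be a developable fibration with $\nu\ge2$, and let
$\xi\in\R^{n+1}$. Each component $B'$ of
$C_\xi=\{b\in B\mid\xi\in N_b\}$ is a closed submanifold with
$T_bB'=\ker A_\xi$. If $\dim B'>0$, then $(B',V|_{B'})$ is a developable
fibration.
\end{pro}

\begin{proof}
Fix $b\in C_\xi$. For $y$ near $b$ and $v\in V_b$, there are unique vectors
$$
v+\alpha_v(y)+\beta_v(y)\in V_y,\qquad \xi+\eta(y)+\zeta(y)\in N_y
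$$
with $\alpha_v,\eta\in W_b$, $\beta_v\in N_b$ and $\zeta\in V_b$.
Near $b$ the set $C_\xi$ is defined by $\eta=\zeta=0$.
Condition (a) gives the first of the following equations, and the second is
its exterior derivative:
\begin{equation}\label{eq:system}
\langle d\eta,\alpha_v\rangle+\langle d\zeta,v\rangle=0,\qquad
\langle d\eta(X),d\alpha_v(Y)\rangle=\langle d\eta(Y),d\alpha_v(X)\rangle .
\end{equation}
At $b$ we have $d\eta=-A_\xi$ and $d\alpha_v=D_v$.
Write $W_b=W'\oplus W''$ orthogonally, with $W''=\mathrm{im}\,A_\xi$,
and denote components accordingly.
The symmetry of $Q_{v,\xi}$ shows that $D_v(\ker A_\xi)=W'$ for $v\ne0$.

Near $b$, the set $\Sigma=\{\eta''=0\}$ is a submanifold which contains
$C_\xi$, and $T_b\Sigma=\ker A_\xi$. We restrict all mappings to a small
closed coordinate ball around $b$ in $\Sigma$. There $d\alpha'_v$ is
invertible for all $v\ne0$, and \eqref{eq:system} holds with
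$\eta',\alpha'_v$ in place of $\eta,\alpha_v$.
Differentiating the second equation, we obtain
$$
\langle\partial^2\eta'(X_1,X_2),d\alpha'_v(X_3)\rangle
-\langle\partial^2\eta'(X_1,X_3),d\alpha'_v(X_2)\rangle=O(|d\eta'|)
$$
for unit vectors $v$ and $X_i$.
By Lemma~\ref{lem:cubic}, the left-hand side is at each point an injective
linear function of $\partial^2\eta'$. Hence
$|\partial^2\eta'|\le\mathrm{const}\cdot|d\eta'|$ on the ball.
Since $d\eta'=0$ at $b$, Gronwall's inequality gives $d\eta'=0$ on the ball.
So $\eta=0$ there, and $\zeta=0$ by \eqref{eq:system}.
Thus $C_\xi=\Sigma$ near $b$.
The last assertion holds because $D_v(T_bB')=W'$ does not depend on $v\ne0$.
\end{proof}

We call $(B,V,N)$ a {\it dual pair} if $(B,V)$ is a developable fibration,
$N\neq0$, and $A_\xi$ is bijective for every nonzero $\xi\in N$.
Then $(B,N)$ is a developable fibration too, with the same forms
$Q_{v,\xi}$, so the notion is symmetric in $V$ and $N$.
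We denote the fiber dimension of $(B,N)$ by $\mu\ge0$.
Related pairs of submanifolds are discussed in \cite{Ishikawa2}.

\begin{cor}\label{cor:reduction}
Suppose that a developable fibration of fiber dimension $\nu\ge2$ exists.
Then $\nu\in\{3,7\}$, or $\nu$ is one of the two fiber dimensions of a dual
pair.
\end{cor}

\begin{proof}
Take such a fibration with $\dim B$ minimal. We may assume that the spaces
$V_b$ span $\R^{n+1}$. If $\xi\in N_b$ and $A_\xi$ is singular, then
Proposition~\ref{pro:contact} and minimality give $C_\xi=B$, so $\xi=0$.
Hence we have a dual pair unless $N=0$.
If $N=0$, then $f$ is a covering of $S^n$, hence a diffeomorphism.
The fiber of $S^n\to B$ is null-homotopic in $S^n$, so $S^\nu$ is a homotopy
retract of $\Omega B$. It is then an $H$-space, and $\nu\in\{3,7\}$ by
\cite{Adams1}.
\end{proof}

\subsection{Cohomology of dual pairs}

In this subsection and the next two, $(B,V,N)$ is a dual pair with
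$$
\nu\ge\mu,\qquad\nu\ge5 .
$$
Passing to a finite connected covering of $B$, we assume that $TB$, $V$ and
$N$ are oriented. The forms $Q_{v,\xi}$ with $v,\xi\neq0$ have signature
$(k,k)$, and
$$
r=2k,\qquad l=\dim M=2k+\nu,\qquad n=2k+\nu+\mu+1 .
$$
We write $M'=S(N)$, and $f',\pi',\tau',\bar M'$ for the objects attached to
$(B,N)$. The letters $L$ and $x$ are used on $\bar M'$ as well. Put
$$
Z=M\times M',\qquad\Lambda=M\times_BM'\subset Z,
$$
and let $\bar Z,\bar\Lambda$ be their quotients by $\tau\times\tau'$.
Fix a metric on $B$. The positive and negative eigenspaces of $Q_{v,\xi}$
form vector bundles $E_+$ and $E_-$ of rank $k$ over $\bar\Lambda$.

\begin{lem}\label{lem:spin}
The bundles $W$ and $E_-$ admit spin structures, and $k\ge\nu$.
\end{lem}

\begin{proof}
Let $U$ and $E$ be vector bundles over a manifold $Y$, of ranks $u\ge5$ and
$q>0$. Let $\ell$ be the tautological line bundle over $P(U)$ and
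$t=w_1(\ell)$. Suppose that $E\otimes\ell$ is isomorphic to a pullback from
$Y$. Then, for $j\le4$, the coefficients of the positive powers of $t$ in
$$
w_j(E\otimes\ell)=\sum_i\binom{q-i}{j-i}w_i(E)\,t^{j-i}
$$
vanish. The terms with $i=0$ show that $4$ divides $q$.
The terms $(i,j)=(1,2)$ and $(2,4)$ then give $w_1(E)=w_2(E)=0$.
On a fiber of $P(U)$ we have $t^q=0$, so $q\ge u$.

This applies to $E=W$ and $U=V$, since $W\otimes L\cong\bar\pi^*TB$ by (b).
For $E=E_-$, let $U$ be the bundle over $\bar\Lambda$ with fiber
$\mathrm{Hom}(\R v,V_b\cap v^\perp)$, which has rank $\nu$.
For $0\ne e\in U$, the operator $J_e=D_v^{-1}D_{e(v)}$ is self-adjoint for
$Q_{v,\xi}$ and has no real eigenvalue. Let $I_e$ be the real operator which
equals $\pm\sqrt{-1}$ on the generalized eigenspaces of $J_e$, according to
the sign of the imaginary part of the eigenvalue.
It is a polynomial in $J_e$ and $I_e^2=-1$, so
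$Q_{v,\xi}(I_eX,I_eX)=-Q_{v,\xi}(X,X)$.
Therefore $I_e$, followed by the projection to $E_+$, maps $E_-$
isomorphically onto $E_+$. Since $I_e$ is continuous in $e$ and
$I_{-e}=-I_e$, we obtain $E_-\otimes\ell\cong E_+$.
\end{proof}

For $a\in S^n$ let $\varphi_a=\langle f,a\rangle$.
A point $(b,v)$ is critical for $\varphi_a$ if and only if $a=cv+\xi$ with
$\xi\in N_b$. The critical value is $c$, and the Hessian is
$\pi^*Q_{v,\xi}-c\langle\;,\;\rangle$.
It has at least $k+\nu$ negative eigenvalues if $c>0$, and at least $k+\nu$
positive ones if $c<0$.
The critical set at level $0$ consists of one fiber of $\pi$ for each point
of the finite set $f'^{-1}(a)$. These fibers are nondegenerate critical
manifolds of index $k$.
Taking $a\notin f'(M')$ and applying Lemma~\ref{lem:Morse}, we get, for any
coefficients,
\begin{equation}\label{eq:gap}
H^j(M)=0\qquad(k<j<k+\nu).
\end{equation}
Vanishing of this type is known for saddle submanifolds \cite{Borisenko}.

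Next consider $\varphi(p,y)=\langle f(p),f'(y)\rangle$, as a function on $Z$
and on $\bar Z$. It has $\bar\Lambda$ as a nondegenerate critical manifold
at level $0$. There may be other critical points at this level.
By the Morse--Bott lemma, a neighborhood of $\bar\Lambda$ is identified with
a neighborhood of the zero section of $E_+\oplus E_-$, on which
$\varphi=|u_+|^2-|u_-|^2$. For a small regular value $\epsilon>0$, the disc
bundle
$$
\Sigma_+=\{u_-=0,\ |u_+|^2\le\epsilon\}
$$
is a neat submanifold of $\{\varphi\le\epsilon\}$ with normal bundle $E_-$.
We use the same symbol for its preimage in $Z$. We take $\epsilon$ so small
that $\Sigma_+\to M'$ is a submersion.

Let $h$ be a multiplicative cohomology theory for which spin bundles are
orientable, and such that $h^q(\mathrm{pt})=0$ unless $2-\nu\le q\le0$.
At a critical point with positive value, the Hessian of $\varphi$ has at
least $k+\nu$ negative eigenvalues, already along $M$.
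By Lemma~\ref{lem:Morse}, $h^j(\bar Z,\{\varphi\le\epsilon\})=0$ for
$j\le k+1$. Hence a Thom class of $\Sigma_+$ has a {\it unique} extension
\begin{equation}\label{eq:theta}
\bar\theta\in h^k\bigl(\bar Z,\{\varphi\le\epsilon\}-\Sigma_+\bigr).
\end{equation}
Let $\theta$ be its pullback to $Z$. We keep these names after shrinking or
dropping the second member of the pair. In particular
$\theta\in h^k(Z,\{\varphi<0\})$.

\begin{pro}\label{pro:duality}
With coefficients in $\F=\F_2$ or $\Q$, there are exact sequences
$$
0\to H^{k+\nu+j}(M)\to H^j(M')\to H^{j-k-\mu}(M)\to0
\qquad(0\le j\le2k+\mu),
$$
where the first mapping is $\omega\mapsto\pm\int_M\omega\,\theta$.
In particular $b_*(M)=b_*(M')$. If $\mu\ge1$, then
\begin{equation}\label{eq:bases}
\theta=\sum_ip_i\otimes p_i',
\end{equation}
where $\{p_i\}$ and $\{p_i'\}$ are homogeneous bases of $H^{\le k}(M)$ and
$H^{\le k}(M')$.
\end{pro}

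\begin{proof}
Let $I=\{(p,a)\in M\times S^n\mid\varphi_a(p)\ge0\}$, and let $\mathcal G$
be the derived direct image of the constant sheaf $\F$ under $I\to S^n$.
By proper base change and Poincar\'e duality, its cohomology sheaves have
stalks
$$
\mathcal H^j(\mathcal G)_a=\check H^j(\{\varphi_a\ge0\})
\cong H_{l-j}(M,\{\varphi_a<0\}).
$$
By Lemma~\ref{lem:Morse}(2), $\{\varphi_a<0\}$ has no homology above degree
$k$. So the restriction $H^j(M)\to\mathcal H^j(\mathcal G)_a$ is bijective
for $j\le k$.

For small $\delta>0$, Morse--Bott theory gives
$$
H_i(\{\varphi_a\le\delta\},\{\varphi_a<0\})
=\bigoplus_{y\in f'^{-1}(a)}H_{i-k}(S^\nu),
$$
and $H_i(M,\{\varphi_a\le\delta\})=0$ for $i<k+\nu$.
Thus, for $j>k$, the stalk vanishes unless $j=k+\nu$.
In that degree it has a basis of descending $k$-discs, one for each
$y\in f'^{-1}(a)$. The restriction of $\theta$ to $M\times\{y\}$ takes the
value $\pm1$ on the disc belonging to $y$, which meets $\Sigma_+$
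transversally at its center. It vanishes on the other discs, because
$\Sigma_+\cap\{\varphi\le0\}=\Lambda$.

The pullback $f'^{-1}\mathcal G$ is the derived direct image of $\F$ under
$\{\varphi\ge0\}\to M'$. Since $\theta$ is supported in $\{\varphi\ge0\}$,
multiplication by $\theta$ and integration over $M$ define a morphism
$f'^{-1}\mathcal G\to\F_{M'}[-k-\nu]$. Let
$t:\mathcal G\to f'_*\F[-k-\nu]$ be its adjoint.
We have just seen that $t$ is bijective on the stalks in degree $k+\nu$.
Hence we obtain a distinguished triangle
$$
\bigoplus_{j\le k}H^j(M)_{S^n}[-j]\longrightarrow\mathcal G
\stackrel{t}{\longrightarrow}f'_*\F[-k-\nu]\longrightarrow ,
$$
whose first term consists of constant sheaves.
Now take hypercohomology. The fibers of $I\to M$ are hemispheres, so
$H^*(S^n;\mathcal G)=H^*(M)$. The mapping
$H^{\le k}(M)\otimes H^*(S^n)\to H^*(M)$ is the inclusion on the summand
with $H^0(S^n)$. It is zero on the summand with $H^n(S^n)$, since $n>l$.
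This gives the exact sequences. The equality $b_*(M)=b_*(M')$ follows from
\eqref{eq:gap}. If $\mu\ge1$, the first mapping is bijective for
$0\le j\le k$. By Poincar\'e duality on $M$, this is \eqref{eq:bases}.
\end{proof}

\subsection{Dual pairs with different fiber dimensions}

\begin{lem}\label{lem:embedding}
If $\nu>\mu$, then $\nu\ge\mu+2$ and $f$ is an embedding.
\end{lem}

\begin{proof}
Suppose that $\mu=\nu-1$, and use rational coefficients.
The class $\theta$ is invariant under $\tau\times\tau'$.
By \eqref{eq:bases}, $\tau$ acts trivially on $H^{\le k}(M;\Q)$ if and only
if $\tau'$ acts trivially on $H^{\le k}(M';\Q)$.
For the bundle with odd-dimensional fibers the action is trivial, by the
Gysin sequence. For the other bundle the rational Euler class vanishes, so
the top class of the fiber extends to the total space. The extension is not
invariant, and its degree is at most $\nu\le k$. This contradiction shows
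that $\nu\ge\mu+2$.

Consider $g(p,q)=\langle f(p),f(q)\rangle$ on $M\times M$.
At a critical point with value $c$, its Hessian is
$$
\langle\mathrm{II}(X,X),f(q)\rangle+\langle\mathrm{II}(Y,Y),f(p)\rangle
-c(|X|^2+|Y|^2)+2\langle X,Y\rangle ,
$$
where $\mathrm{II}$ is the second fundamental form and tangent vectors are
identified with their images. If $c=-1$, it is positive definite on $T_pM$.
If $|c|<1$, both tangent spaces lie in the $(n-1)$-dimensional space
$\{f(p),f(q)\}^\perp$. Each of the first two terms is nonnegative on a
subspace of dimension $k+\nu$. These two subspaces meet in dimension at
least
$$
2(k+\nu)-(n-1)=\nu-\mu\ge2,
$$
and the Hessian is positive for $X=Y\ne0$ in the intersection.
By Lemma~\ref{lem:Morse} applied to $-g$, the set $\{g\ge c\}$ is connected
for every regular value $c<1$. Hence so is the decreasing intersection
$\{f(p)=f(q)\}$ of these compact sets. As $f$ is an immersion, the diagonal
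is open and closed in it. Thus $f$ is injective.
\end{proof}

\begin{pro}\label{pro:unequal}
If $\nu>\mu$, then $(\nu,\mu)=(8,0)$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:embedding}, $\bar M$ is a submanifold of $\R P^n$, with
normal bundle $N\otimes L$. Let $d\,x^{\mu+1}$, $d\in\F_2$, be its
Poincar\'e dual. Restricting to $\bar M$, we have
$$
d\,x^{\mu+1}=w_{\mu+1}(N\otimes L)=\sum_iw_i(N)\,x^{\mu+1-i}.
$$
Since $\mu+1\le\nu$, this gives $d=1$ and $w(N)=1$.
In particular $x^l\neq0$ on $\bar M$, and by \eqref{eq:LH}
\begin{equation}\label{eq:degree}
\langle w(V)^{-1},[B]\rangle\ne0 .
\end{equation}
Moreover $b_*(M)=b_*(M')=2b_*(B)$. So $\pi^*$ and $\pi'^*$ are injective
and, writing $a_j=b_j(B)$,
\begin{equation}\label{eq:Betti}
b_j(M)=a_j+a_{j-\nu},\qquad b_j(M')=a_j+a_{j-\mu}.
\end{equation}

Suppose first that $\mu\ge1$.
We have $H^*(\bar M')=H^*(B)[x]/(x^{\mu+1})$. The image of the transfer from
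$M'$ is the annihilator $x^\mu H^*(B)$ of $x$, which pulls back to zero on
$M'$. Hence $\tau'$ acts trivially on $H^*(M')$, and
$\theta=(1\times\tau')^*\theta$.
Put $\Sigma_-=(1\times\tau')\Sigma_+$. The classes $\theta$ and
$(1\times\tau')^*\theta$ are supported in
$\Sigma_+\cup\{\varphi\ge\epsilon\}$ and
$\Sigma_-\cup\{\varphi\le-\epsilon\}$, respectively. These sets meet only in
$\Lambda$, where $\Sigma_+$ and $\Sigma_-$ are transversal.
Therefore the product of the two classes is the Poincar\'e dual of
$\Lambda$, that is,
$$
\sum_ip_i^2\otimes p_i'^2=\theta^2=(\pi\times\pi')^*\Delta_B,
$$
where $\Delta_B$ is the class of the diagonal of $B\times B$.
The right-hand side is a tensor of rank $b_*(B)$.
By \eqref{eq:gap} and Poincar\'e duality, the left-hand side has
$b_*(M)/2=b_*(B)$ terms. Hence $\{p_i^2\}$ is a basis of $\pi^*H^*(B)$ and
$\{p_i'^2\}$ is a basis of $\pi'^*H^*(B)$.
It follows that $b_j(M)=a_{2j}=b_j(M')$ for $j\le k$.
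For $j=\mu$ this contradicts \eqref{eq:Betti}.

Thus $\mu=0$. Proposition~\ref{pro:duality}, \eqref{eq:gap} and Poincar\'e
duality now give
$$
2a_j=a_{k-j}+a_{k-j-\nu}\qquad(-\nu<j<k).
$$
For $0<j<k$ we may apply this formula again to both terms on the right.
We get
$$
2a_j=a_{j-\nu}+a_{j+\nu}\qquad(0<j<k).
$$
By \eqref{eq:gap} and \eqref{eq:Betti}, $a_j=0$ for $0<|j-k|<\nu$.
Descending induction shows that $a_j=0$ if $0\le j<k$ and
$j\not\equiv k\pmod\nu$. Since $a_0=1$, the number $\nu$ divides $k$.
By Poincar\'e duality, $H^*(B)$ is concentrated in degrees divisible by
$\nu$. Hence $w(V)=1+w_\nu(V)$, and \eqref{eq:degree} says that
$w_\nu(V)^{2k/\nu}\ne0$. In particular $Sq^\nu:H^\nu(B)\to H^{2\nu}(B)$ is
nonzero, while $H^j(B)=0$ for $\nu<j<2\nu$.
By Adams' theorem \cite{Adams1}, this is possible only for $\nu=1,2,4,8$.
\end{proof}

\subsection{Dual pairs with equal fiber dimensions}

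In this subsection $\mu=\nu$ and $m=\nu+1\ge6$.
The facts from $K$-theory which we need are collected in the Appendix.

\begin{lem}\label{lem:height}
We have $k\ge2^{m-2}$, and $x^{2m}=0$ on both $\bar M$ and $\bar M'$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:spin}, $w_2(V)=w_2(N)$.
The symmetry of $Q_{v,\xi}$ gives
$$
(D_v+\sqrt{-1}A_\xi)^*(D_v+\sqrt{-1}A_\xi)=D_v^*D_v+A_\xi^*A_\xi ,
$$
so $D_v+\sqrt{-1}A_\xi$ is invertible for $(v,\xi)\ne0$.
By Lemma~\ref{lem:spinor}, $2^{m-1}$ divides $2k$, and $w_i(W)=0$ for
$0<i<2^{m-2}$. Now $w(V\oplus N)=w(W)^{-1}$, and $V\oplus N$ has rank
$2m<2^{m-2}$. Hence $w(V\oplus N)=1$, and by \eqref{eq:LH}
$$
x^{2m}=w_{2m}((V\oplus N)\otimes L)=w_m(V\otimes L)\,w_m(N\otimes L)=0.
$$
\end{proof}

For any theory $h$ as in \eqref{eq:theta}, let
$\Theta\in h^k(\bar M\times\bar M')$ be the transfer of $\bar\theta$ under
the double covering $\bar Z\to\bar M\times\bar M'$.

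\begin{lem}\label{lem:quotient}
With coefficients in $\F_2$, the slant product
$$
H_j(\bar M')\longrightarrow H^{k-j}(\bar M),\qquad z\longmapsto\Theta/z,
$$
is bijective for $-\nu<j<k+\nu$, and $\Theta/(x\cap z)=x\,(\Theta/z)$.
Moreover
\begin{equation}\label{eq:gapB}
H^{k-\nu}(B)\ne0,\qquad H^j(B)=0\quad(k-\nu<j<k+\nu).
\end{equation}
\end{lem}

\begin{proof}
Lift cell structures of $\bar M$ and $\bar M'$ to $M$ and $M'$.
A cocycle representing $\bar\theta$ defines a chain mapping
$C_*(M')\to C^{k-*}(M)$ between complexes of free $\F_2[\Z_2]$-modules.
On homology it is the slant product with $\theta$.
On coinvariants it induces $C_*(\bar M')\to C^{k-*}(\bar M)$, the slant
product with $\Theta$.
Let $K$ and $\bar K$ be the two mapping cones.
By \eqref{eq:bases}, and by \eqref{eq:gap} for $M$ and for $M'$,
we have $H_j(K)=0$ for $-\nu<j\le k+\nu$.

There is a natural exact sequence $0\to\bar K\to K\to\bar K\to0$.
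Its connecting homomorphism $\partial:H_j(\bar K)\to H_{j-1}(\bar K)$ is
therefore bijective for $2-\nu\le j\le k+\nu$.
These are $k+2m-3$ consecutive degrees, and $k+2m-3\ge4m$ because
$k\ge2^{m-2}\ge2m+3$.
The corresponding connecting homomorphisms on $H_*(\bar M')$ and
$H^*(\bar M)$ are the cap and cup products with $x$.
This proves the formula for $\Theta/(x\cap z)$.
With Lemma~\ref{lem:height} it also shows that $\partial^{4m}=0$ on
$H_*(\bar K)$. Consequently
\begin{equation}\label{eq:cone}
H_j(\bar K)=0\qquad(-\nu<j\le k+\nu),
\end{equation}
which proves the first assertion.
In particular $H^k(\bar M)\neq0$, and $H^i(\bar M)=0$ for $k<i<k+\nu$.
The Leray--Hirsch theorem gives \eqref{eq:gapB}.
\end{proof}

\begin{pro}\label{pro:equal}
If $\nu=\mu$, then $\nu=7$.
\end{pro}

\begin{proof}
Assume that $m\ne8$. Put $s=0$ if $m$ is odd. If $m$ is even, let $2^s$ be
the largest power of $2$ dividing $3^{m/2}-1$.
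Thus $s=1$ if $m\equiv2\pmod4$, and $s=e+1$ if $m$ is an odd multiple of
$2^e$ with $e\ge2$. We have $2s\le m-6$, except that $2s=2$ for $m=6$.
In all cases
\begin{equation}\label{eq:range}
\mbox{there is a multiple $j$ of $4$ with $2s<j\le\nu-1$.}
\end{equation}
Let $h$ be the truncated $K$-theory with coefficient ring
$\Z_{(2)}[\beta]/(\beta^{s+1})$, and let $\psi$ be its Adams operation
(see the Appendix). Since $2s\le\nu-2$, the classes $\bar\theta$ and
$\Theta$ are defined in $h$. They reduce to the classes used in
Lemma~\ref{lem:quotient}.

{\it Step 1. The slant product
$\Theta/:h_\nu(\bar M')\to h^{k-\nu}(\bar M)$ is bijective.}
It is induced by a mapping of spectra. Let $\mathcal K_s$ be the cofiber,
and $\mathcal K_0$ the corresponding cofiber for ordinary cohomology with
coefficients in $\Z_{(2)}$. The groups $\pi_j\mathcal K_0$ are finitely
generated over $\Z_{(2)}$, so they vanish for $-\nu<j\le k+\nu$ by
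\eqref{eq:cone}. The Postnikov tower of $h$ filters $\mathcal K_s$, and the
quotients are the $2i$-fold suspensions of $\mathcal K_0$, $0\le i\le s$.
Hence $\pi_\nu\mathcal K_s=\pi_{\nu+1}\mathcal K_s=0$.

{\it Step 2. We have $\psi\Theta=\rho\,\Theta$ for a unit
$\rho\in h^0(\bar M)$ which restricts to $1$ on the fibers of $\bar\pi$.}
The operation $\psi$ multiplies the Thom class of $E_-$ by a unit
$\rho\in h^0(\bar\Lambda)$. Since $\bar\Lambda\to\bar M$ is an
$S^\nu$-bundle and $2s<\nu$, we have $h^0(\bar\Lambda)=h^0(\bar M)$.
The uniqueness in \eqref{eq:theta} gives $\psi\bar\theta=\rho\bar\theta$.
The transfer commutes with stable operations and is linear over
$h^*(\bar M\times\bar M')$, so $\psi\Theta=\rho\Theta$.

To compute $\rho$ on the fiber $\R P^\nu$ over $b$, choose an isometry
$\iota:V_b\to N_b$. The two sections $[v]\mapsto[v,\pm\iota v]$ of
$\bar\Lambda\to\bar M$ are homotopic over $\R P^{\nu-1}$.
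The two pullbacks of $E_-$ are complementary in the trivial bundle $T_bB$.
Hence either of them defines an element of
$\widetilde{KO}(\R P^{\nu-1})$ of order at most $2$.
By \eqref{eq:range} and Lemma~\ref{lem:projective}(1), it is stably trivial
over $\R P^{2s}$. There $\rho=\psi(u)/u$ for some unit $u$, so $\rho=1$ by
Lemma~\ref{lem:projective}(2). The restriction
$h^0(\R P^\nu)\to h^0(\R P^{2s})$ is injective, since
$h^q(\mathrm{pt})=0$ for $q<-2s$. This completes the step.

{\it Step 3. There is a class $c\in h^{k-\nu}(B)$, with nonzero image in
$H^{k-\nu}(B;\F_2)$, such that $\psi c=c$ and
$\rho\,\bar\pi^*c=\bar\pi^*c$.}
By \eqref{eq:gapB}, $H^j(B;\Gamma)=0$ for $k-\nu<j<k+\nu$ and every finitely
generated $\Z_{(2)}$-module $\Gamma$. It follows that
$h^{k-\nu}(B)\to H^{k-\nu}(B;\Z_{(2)})$ is bijective, and that the latter
group maps onto $H^{k-\nu}(B;\F_2)\ne0$.
Thus a class $c$ with nonzero image exists, and $\psi c=c$.

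Filter $h^*(\bar M)$ by the skeleta of $B$. The class $\bar\pi^*c$ has
filtration at least $k-\nu$, because $h$ is connective.
By Step 2, $\rho-1$ has filtration at least $1$.
So their product has filtration greater than $k-\nu$.
The $j$-th quotient of the filtration of $h^{k-\nu}(\bar M)$ is a
subquotient of
$$
H^j\bigl(B;h^{k-\nu-j}(\R P^\nu)\bigr),
$$
with constant coefficients since $V$ is oriented.
For $k-\nu<j\le k-\nu+2s$ this group vanishes by the preceding paragraph.
For larger $j$ the coefficients vanish. Hence $(\rho-1)\bar\pi^*c=0$.

{\it Step 4.}
By Step 1 there is a unique $z\in h_\nu(\bar M')$ with
$\Theta/z=\bar\pi^*c$. Applying $\psi$, we get
$$
\rho\,(\Theta/\psi z)=\bar\pi^*c=\rho\,\bar\pi^*c,
$$
and so $\psi z=z$. In cohomology with coefficients in $\F_2$ we have
$\Theta/(x^\nu\cap z)=x^\nu\bar\pi^*c\ne0$, so
$\langle x^\nu,z\rangle\ne0$.
Let $z_0\in h_\nu(\R P^\infty)$ be the image of $z$ under the classifying
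mapping of $L$. Then $\psi z_0=z_0$, and $z_0$ has nonzero image in
$H_\nu(\R P^\infty;\F_2)$.

If $m$ is odd, this is impossible, since
$h_\nu(\R P^\infty)=H_\nu(\R P^\infty;\Z_{(2)})=0$.
If $m$ is even, Lemma~\ref{lem:projective}(3) shows that $z_0$ generates a
cyclic group of order $2^{s+1}$ and that $\psi z_0=3^{m/2}z_0$.
Hence $2^{s+1}$ divides $3^{m/2}-1$, contrary to the choice of $s$.
\end{proof}

\subsection{List of fiber dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that a developable fibration has fiber dimension $\nu_0\ge5$ with
$\nu_0\ne7$. By Corollary~\ref{cor:reduction}, $\nu_0$ is a fiber dimension
of a dual pair. Interchanging $V$ and $N$ if necessary, we may assume that
$\nu\ge\mu$ and $\nu\ge5$. By Propositions~\ref{pro:unequal} and
\ref{pro:equal}, $(\nu,\mu)$ is $(8,0)$ or $(7,7)$. Hence $\nu_0=8$.

Conversely, each of the six values occurs in Table~\ref{table}.
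There a symmetric pair stands for the orbit through a long root
(Theorem~\ref{thm:IST} and \cite[Table~1]{IST}), and $p\ge2$.
The last assertion of the theorem follows from Lemma~\ref{lem:fibration}.
\end{proof}

\begin{table}[h]
\begin{tabular}{c|l|l|l}
\hline
$\nu$ & example & $\dim M$ & $\dim B$\\ \hline
$1$ & $(\mathfrak{sp}(p),\ \mathfrak u(p))$ & $2p-1$ & $2p-2$\\
$2$ & $(\mathfrak{sp}(p)^2,\ \mathfrak{sp}(p))$ & $4p-2$ & $4p-4$\\
$3$ & $(\mathfrak{sp}(2p),\ \mathfrak{sp}(p)\oplus\mathfrak{sp}(p))$
    & $8p-5$ & $8p-8$\\
$4$ & $(\mathfrak{su}(2p+2),\ \mathfrak{sp}(p+1))$ & $8p-4$ & $8p-8$\\
$7$ & Hopf fibration $S^{15}\to S^8$ & $15$ & $8$\\
$8$ & $(\mathfrak e_6,\ \mathfrak f_4)$ & $24$ & $16$\\ \hline
\end{tabular}
\caption{}\label{table}
\end{table}

Except for the Hopf fibration, the Gauss mappings of these examples have
constant rank $\dim B$. The last one is the Cartan hypersurface in $S^{25}$,
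so the bound $l-r\le8$ is sharp.

\begin{cor}
Let $M$ be an orbit in the unit sphere of an orthogonal representation of a
compact connected Lie group. If $M$ is not totally geodesic, then its
degeneracy is at most $8$, and is neither $5$ nor $6$.
\end{cor}

Concerning Problem~\ref{problem} we obtain the following.

\begin{cor}
If $l-F(l)$ is $5$, $6$ or at least $9$, then no immersion of a compact
$l$-dimensional manifold into a sphere has a Gauss mapping of constant rank
$F(l)$.
\end{cor}

For example, it is shown in \cite{IST} that $F(2^q+a)=2^q$ for
$0\le a\le A(2^q)$, and that for $q\ge3$ there are orbits with $l=2^q+a$ and
$r=2^q$ when $a=1,2,3,4$. No submanifold with a Gauss mapping of constant
rank continues these series to $a=5$, $a=6$ or $a\ge9$.

\begin{rem}\rm
The assumption of constant rank cannot be omitted from
Theorem~\ref{thm:main}. Cut the Cartan hypersurface in $S^{25}$
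transversally by a great sphere of codimension $2$ or $3$. The Gauss mapping
of the section factors through that of the hypersurface, so its rank is at
most $16$. We can choose the great sphere so that the restricted second
fundamental form has rank $16$ at some point. The component through that
point has degeneracy $6$ or $5$.
\end{rem}

\section{Appendix : Lemmas from $K$-theory}

\begin{lem}\label{lem:spinor}
Let $V$ and $N$ be oriented Euclidean bundles of rank $m\ge3$ over a compact
connected manifold $B$, with $w_2(V)=w_2(N)$. Let $W_0$ and $W$ be real
vector bundles over $B$. Let $D:V\to\mathrm{Hom}(W_0,W)$ and
$A:N\to\mathrm{Hom}(W_0,W)$ be bundle homomorphisms such that
$D_v+\sqrt{-1}A_\xi$ is invertible for $(v,\xi)\ne0$.
Then $2^{m-1}$ divides the rank of $W$, and $w_i(W)=0$ for $0<i<2^{m-2}$.
\end{lem}

\begin{proof}
The real Clifford algebra of signature $(m,m)$ is a full real matrix
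algebra. Its irreducible module is $\Delta^+\oplus\Delta^-$, where
$\Delta^\pm$ are the $(\pm1)$-eigenspaces of the volume element and have
dimension $2^{m-1}$. Since $w_2(V)=w_2(N)$, the structure group of
$V\oplus N$ lifts to $(Spin(m)\times Spin(m))/\{\pm(1,1)\}$.
So $\Delta^\pm$ define real vector bundles over $B$.

Give $V\oplus N$ the Real structure $(v,\xi)\mapsto(v,-\xi)$. Let $\Z_2$ act
on it by $-1$, and lift this action by the volume element.
Write $\varepsilon$ for the sign representation of $\Z_2$.
Atiyah's equivariant Real Thom isomorphism \cite[\S6]{Atiyah} applies to
Real $Spin^c$ modules of type $(p,q)$ with $p\equiv q\pmod 8$.
In our case it says that the compactly supported group
$KR_{\Z_2}(V\oplus N)$ is free over
$KO_{\Z_2}(B)=KO(B)\oplus\varepsilon KO(B)$, on a class whose restriction to
the zero section is $\Delta^+-\varepsilon\Delta^-$.
The mapping $D_v+\sqrt{-1}A_\xi$ defines an element of this group which
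restricts to $W_0-\varepsilon W$. Hence
$$
W_0-\varepsilon W=(\Delta^+-\varepsilon\Delta^-)(E+\varepsilon E')
$$
for some $E,E'\in KO(B)$, and so $W=\Delta^-E-\Delta^+E'$.
This proves the first assertion.

For the second, by the splitting principle, we may assume that $V$ and $N$
are sums of line bundles and that $E$ and $E'$ are integral combinations of
line bundles. The structure group of $\Delta^\pm$ then reduces to the image
of the group of even products of Clifford generators. This image is the
central product of $m-1$ dihedral groups of order $8$, in its irreducible
real representation of dimension $2^{m-1}$.
By Quillen's calculation \cite[\S5]{Quillen}, the Stiefel--Whitney classes
of this representation vanish outside the degrees $2^{m-1}$ and
$2^{m-1}-2^i$, $0\le i\le m-1$.
In particular they vanish in positive degrees below $2^{m-2}$.
The same holds for $\Delta^\pm\otimes\ell$ for any line bundle $\ell$, since
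$$
w(\Delta^\pm\otimes\ell)=\sum_iw_i(\Delta^\pm)(1+w_1(\ell))^{2^{m-1}-i}.
$$
The Whitney formula completes the proof.
\end{proof}

Let $ku$ be connective complex $K$-theory localized at $2$, with coefficient
ring $\Z_{(2)}[\beta]$, $\beta\in\pi_2ku$. The Adams operation
$\psi=\psi^3$ is a stable multiplicative operation on it, with
$\psi\beta=3\beta$ (see \cite{Adams3}). For $s\ge0$ let $h$ be the Postnikov
truncation of $ku$ which kills the homotopy groups above degree $2s$.
It is a multiplicative theory with coefficient ring
$\Z_{(2)}[\beta]/(\beta^{s+1})$. The operation $\psi$ descends to $h$, and
covers the identity of ordinary cohomology with coefficients in $\Z_{(2)}$.
Spin bundles are $h$-orientable by \cite{ABS}.

\begin{lem}\label{lem:projective}
\begin{enumerate}
\item If there is a multiple $j$ of $4$ with $p<j\le q$, then every element
of order $2$ in $\widetilde{KO}(\R P^q)$ restricts to zero on $\R P^p$.
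\item The operation $\psi$ is the identity on $h^0(\R P^{2s})$.
\item If $j>s$, then $h_{2j-1}(\R P^\infty)$ is cyclic of order $2^{s+1}$,
and $\psi$ acts on it as multiplication by $3^j$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the calculations of \cite[\S7]{Adams2}.
The group $\widetilde{KO}(\R P^q)$ is cyclic of order $2^e$, where $e$ is
the number of integers in $[1,q]$ congruent to $0,1,2$ or $4$ modulo $8$.
So the restriction in (1) has a nonzero kernel, which contains the unique
element of order $2$.

The group $\tilde K^0(\R P^{2i})$ is cyclic of order $2^i$, and $\psi$ is
the identity on it. Since $h^0(\R P^{2s})=K^0(\R P^{2s})_{(2)}$, this
gives (2).

By the universal coefficient theorem, $K_{2j-1}(\R P^\infty)$ is the direct
limit of the groups
$\mathrm{Hom}(\tilde K^0(\R P^{2i}),\pi_{2j}K\otimes\Q/\Z)$.
Hence it is $\Z/2^\infty$, and $\psi$ acts on it by $3^j$.
The Atiyah--Hirzebruch spectral sequences for the reduced $K$-, $ku$- and
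$h$-homology of $\R P^\infty$ are concentrated in odd total degrees, so they
collapse. Thus $ku_{2j-1}(\R P^\infty)$ is the subgroup of order $2^j$ of
$K_{2j-1}(\R P^\infty)$, and $h_{2j-1}(\R P^\infty)$ is its quotient of
order $2^{s+1}$.
\end{proof}

\end{document}
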